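\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\I}{\mathcal{I}_n}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dkl}{d_{\mathrm{KL}}}
\newcommand{\dskl}{d_{\mathrm{SKL}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\polylog}{polylog}

\title{The Sample Complexity of Testing Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

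\begin{document}
\maketitle

\begin{abstract}
How many samples does it take to decide whether an Ising model on $n$ nodes equals a given model, or is $\ve$-far from it in symmetrized KL divergence? If edge parameters are bounded by $\beta$ and node parameters by $h$, Daskalakis, Dikkala and Kamath showed that $\tilde O((n^4\beta^2+n^2h^2)/\ve^2)$ samples suffice and that $\Omega((n+\beta+h)/\ve)$ are necessary. We close this gap up to powers of $\log n$. Once $\beta$ exceeds $1/n$ by a polylogarithmic factor, the answer is
\[
\tilde\Theta\Big(\min\Big\{\frac{n^{5/2}\beta}{\ve},\Big(\frac{n^2\beta}{\ve}\Big)^{4/3}\Big\}+\frac{nh}{\ve}\Big).
\]
For reference models at high temperature with bounded fields, it is $\Theta(n/\ve)$.

We also study independence testing. Without an external field, its sample complexity is $\Theta(n/\ve)$, with no assumption on the temperature. With arbitrary fields and constant $\beta$, it is $\tilde\Theta(n^{3/2}/\ve)$, where the previous upper bound was $\tilde O(n^4/\ve^2)$. All of our testers run in polynomial time.
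\end{abstract}

\tableofcontents

\section{Introduction}

Goodness-of-fit and independence are among the first things one wants to test about multivariate data. For unrestricted distributions on $\{\pm1\}^n$, both require exponentially many samples~\cite{Pan08,DK16}. Daskalakis, Dikkala and Kamath~\cite{DDK} showed that the picture changes if the data come from an \emph{Ising model}, that is, from a distribution of the form
\begin{equation}\label{eq:ising}
p(x)\ \propto\ \exp\Big(\sum_v\theta_vx_v+\sum_{u<v}\theta_{uv}x_ux_v\Big),\qquad x\in\{\pm1\}^n .
\end{equation}
The node parameters $\theta_v$ form the external field. The edge parameters $\theta_{uv}$ are the interactions, and large interactions correspond to low temperature. Write $\dskl(p,q)=\dkl(p,q)+\dkl(q,p)$, and let $\I$ be the set of product distributions. The two problems of~\cite{DDK} are as follows.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
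\emph{Identity testing.} We are given an Ising model $q$ and samples from an unknown Ising model $p$. Both have $|\theta_{uv}|\le\beta$ and $|\theta_v|\le h$. Decide, with probability at least $2/3$, whether $p=q$ or $\dskl(p,q)\ge\ve$.

\smallskip
\emph{Independence testing.} We are given samples from an unknown Ising model $p$ with $|\theta_{uv}|\le\beta$. Decide, with probability at least $2/3$, whether $p\in\I$ or $\dskl(p,\I)\ge\ve$.
\end{minipage}}

\medskip
\noindent The main theorem of~\cite{DDK} solves these problems in polynomial time with $\tilde O((n^4\beta^2+n^2h^2)/\ve^2)$ and $\tilde O(n^4\beta^2/\ve^2)$ samples, respectively. The strongest lower bound in that paper, as a function of $n$, is $\Omega(n/\ve)$. Better upper bounds are known under extra assumptions on the graph, the signs or the temperature. To our knowledge the general bounds have not been improved.

\subsection{Results and Techniques}

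Our main theorem gives the order of the sample complexity.

\begin{theorem}[Informal]\label{thm:main}
Let $0<\ve\le1$. All upper bounds below are attained in polynomial time.
\begin{enumerate}
\item If $\beta\ge\polylog(n(1+h)/\ve)/n$, identity testing has sample complexity
\[
\tilde\Theta\Big(\min\Big\{\frac{n^{5/2}\beta}{\ve},\Big(\frac{n^2\beta}{\ve}\Big)^{4/3}\Big\}+\frac{nh}{\ve}\Big).
\]
If also $\beta\ge\ve/\sqrt n$, this is $\tilde\Theta((n^{5/2}\beta+nh)/\ve)$.
\item For high-temperature reference models $q$ with bounded fields, identity testing has sample complexity $\Theta(n/\ve)$, whatever the parameters of $p$.
\item Independence testing has sample complexity $\Theta(n/\ve)$ when there is no external field and $\beta$ is unrestricted. With arbitrary fields, $\tilde O((n+n^{3/2}\beta)/\ve)$ samples suffice, and this is tight for constant $\beta$.
\end{enumerate}
\end{theorem}

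\noindent In particular, identity testing has a phase transition. For constant $\ve$ and $h$, the complexity jumps from $n$ to about $n^{4/3}$ as $\beta$ passes from $1/(2n)$ to $\polylog(n)/n$. We now describe the ideas.

\paragraph{Identity Testing at Any Temperature.}
The baseline tester of~\cite{DDK} looks for one discrepant node or edge. We instead treat all the marginals as one vector and measure its deviation in the metric of a regularized empirical covariance matrix. This gives a quadratic statistic, which succeeds when the log-likelihood ratio has a small second moment. At low temperature, however, that ratio can be as large as $n^2\beta$ on a rare event. We therefore add a second statistic, which regresses the deviation onto each individual sample and takes the largest fitted value. One linear identity shows that at least one of the two statistics must be large. The test needs only the node and edge marginals of $q$. See Theorem~\ref{thm:id} in Section~\ref{sec:id}.

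\paragraph{High Temperature and Zero Field.}
If $q$ satisfies Dobrushin's condition and has bounded fields, the divergence grows quadratically in the parameters near $q$. By convexity it grows at least linearly farther away. This forces the marginals of every far model, at any temperature, to move by $\Omega(\sqrt\ve)$ in Euclidean norm. See Theorem~\ref{thm:ht} in Section~\ref{sec:ht}. Taking $q$ to be uniform settles independence testing without a field.

\paragraph{Independence Under an External Field.}
A strong field can make a spin almost constant, so the moment comparisons of the previous case fail. We replace them with a structural lemma that holds for all product measures, however biased. We also discard atypical samples and compare $p$ with the product of the marginals of what remains. This matters because $p$ can be much closer to $\I$ than to the product of its own marginals. See Theorem~\ref{thm:ind} in Section~\ref{sec:ind}.

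\paragraph{Lower Bounds.}
For identity testing, we build a model with about $N^2$ rare states, each of probability $\pi$, whose sufficient statistics act as an orthogonal system. Thanks to cancellation, about $N$ random states can be suppressed by a factor $e^{-L}$, with $L\approx n^2\beta/\sqrt N$, while no edge parameter changes by more than $\beta$. The divergence is then $\ve\approx\pi NL$. Detecting the change takes $1/\pi\approx\sqrt N\,n^2\beta/\ve$ samples. The constraints $N\le n$ and $N^2\pi\le1$ produce the two terms of the minimum in Theorem~\ref{thm:main}. For independence testing, we hide the dependence behind rare spins, one of which must be seen twice before it reveals anything. See Section~\ref{sec:lb}.

\paragraph{What Remains Open.}
We do not determine the logarithmic factors in the first part of Theorem~\ref{thm:main}, the behavior inside the polylogarithmic window above $\beta=1/n$, or the dependence on large fields at high temperature. For independence testing on dense graphs with fields, our bounds leave a polynomial gap when $\beta$ is polynomially large, or polynomially small but above $n^{-1/2}$.

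\medskip
\noindent Table~\ref{tab} compares our results with the earlier upper bounds.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Problem}&\textbf{Upper bound in \cite{DDK}}&\textbf{This paper}\\\hline
Identity, $\beta\ge\polylog/n$&$\tilde O\big(\frac{n^4\beta^2+n^2h^2}{\ve^2}\big)$&$\tilde\Theta\big(\min\big\{\frac{n^{5/2}\beta}{\ve},(\frac{n^2\beta}{\ve})^{4/3}\big\}+\frac{nh}{\ve}\big)$\\\hline
Identity, high temperature, $h=O(1)$&$\tilde O\big(\frac{n^{11/3}\beta^2+n^{5/3}}{\ve^2}\big)$&$\Theta(n/\ve)$\\\hline
Independence, no field&$\tilde O(n^4\beta^2/\ve^2)$&$\Theta(n/\ve)$\\\hline
Independence, high temperature&$\tilde O(n^{10/3}\beta^2/\ve^2)$&$\tilde\Theta(n/\ve)$\\\hline
Independence, $\beta=\Theta(1)$&$\tilde O(n^4/\ve^2)$&$\tilde\Theta(n^{3/2}/\ve)$\\\hline
Independence, $O(n)$ edges, $1\le\beta\le cn/\ve$&$\tilde O(n^2\beta^2/\ve^2)$&$\tilde\Theta(n\beta/\ve)$\\\hline
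\end{tabular}
\caption{Sample complexities. Fields are arbitrary in the last three rows. The $\Omega(n/\ve)$ lower bound in the second, third and fourth rows is from~\cite{DDK}.}\label{tab}
\end{table}

\subsection{Related Work}

The closest work is~\cite{DDK}. Besides the bounds above, it gives improved testers for forests and ferromagnets. Gheissari, Lubetzky and Peres~\cite{GLP} test independence of high-temperature models without a field using $O(n^2/\ve^2)$ samples, or $O(n/\ve)$ samples for ferromagnets. Corollary~\ref{cor:zero} needs neither the temperature nor the sign assumption.

Bez\'akov\'a et al.~\cite{BBCSV} show that identity testing is computationally hard if the marginals of $q$ are not supplied. For ferromagnets of maximum degree $\Delta$, they give a tester using $\tilde O(n^2\Delta^2/\ve^2)$ samples in total variation distance. In that distance, $O(n^2/\ve^2)$ samples suffice even for learning~\cite{DMR}. Such results do not control $\dskl$, which is sensitive to much rarer events. Related testing problems have been studied for changes in graph structure~\cite{GNS}, for Bayesian networks~\cite{CDKS,DP}, and recently for the monomer-dimer model~\cite{YY}.

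Several of our tools have earlier sources. Regularized Hotelling statistics appear in kernel testing~\cite{HBM,HSL}, and pairing a quadratic statistic with a maximum is familiar from sparse signal detection~\cite{Bar}. Lemma~\ref{lem:mean} adapts the mean tester of Canonne et al.~\cite{CCKLW}. The variance upper bound in Lemma~\ref{lem:moments} follows~\cite{DDK,GLP}, and variance lower bounds of the same kind were proved by Diakonikolas et al.~\cite{DKSS}. Centering by the difference of two samples comes from~\cite{DDK}, and reweighting by empirical frequencies is used in~\cite{DK16}. The lower bounds use the second moment method as in~\cite{Pan08}. The proof of Theorem~\ref{thm:lb-sparse} is a biased version of the random matching argument of~\cite{DDK}.

\section{Preliminaries}

Throughout, $0<\ve\le1$ and $n$ is larger than a suitable absolute constant. We write $A\lesssim B$ for $A=O(B)$. The notation $\tilde O$ hides powers of the logarithm of its argument. As in~\cite{DDK}, the description of $q$ includes the marginals $\mu_v^q=\E_q[X_v]$ and $\mu^q_{uv}=\E_q[X_uX_v]$. Running time counts arithmetic operations and is polynomial in $n$ and the number of samples.

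\begin{definition}
An Ising model is at \emph{high temperature}, or satisfies Dobrushin's condition, if $\sum_{u\ne v}\tanh|\theta_{uv}|\le1-\eta$ for every $v$, where $\eta>0$ is a constant.
\end{definition}

\noindent This implies $\sum_u|\theta_{uv}|=O_\eta(1)$ for every $v$.

Let $\phi(t)=\min\{t^2,|t|\}$. For all real $t$, we have $t(1-e^{-t})\ge\phi(t)/2$ and $e^t\ge1+t+\phi(t)/3$. With $g=\log(p/q)$, the first inequality gives
\begin{equation}\label{eq:skl}
\dskl(p,q)=\E_pg-\E_qg=\E_p[g(1-e^{-g})]\ge\tfrac12\E_p\phi(g).
\end{equation}
The centered function $f=g-\E_qg$ satisfies $\E_pf=\dskl(p,q)$ and $\log\E_qe^f=\dkl(q,p)$. For any function $f$, any $0<s\le1$ and any distribution $\nu$, convexity and the Gibbs variational principle give
\begin{equation}\label{eq:gibbs}
\log\E_qe^f\ge\frac1s\log\E_qe^{sf}\qquad\text{and}\qquad\log\E_qe^f\ge\E_\nu f-\dkl(\nu,q).
\end{equation}

Let $T$ be a random vector with mean $\Delta$ and second moment matrix $S=\E[TT^\top]$. If $\bar T$ and $\bar T'$ are independent averages of $k$ copies of $T$, direct expansion gives
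\begin{equation}\label{eq:ip}
\E\ip{\bar T}{\bar T'}=\|\Delta\|^2,\qquad\Var\ip{\bar T}{\bar T'}\le\frac{\|S\|_F^2}{k^2}+\frac{2\|S\|_{\rm op}\|\Delta\|^2}{k}.
\end{equation}
The following test does not require a bound on $S$ in the alternative case. Its proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:mean}
There is a test that, given $s,R>0$ and $2k$ independent copies of $T$, has the following guarantees for an absolute constant $C$.
\begin{enumerate}
\item If $\Delta=0$ and $\|S\|_F\le s$, it accepts with probability at least $0.98$.
\item If $\|T\|^2\le R$ always and $\|\Delta\|^2\ge C(s/k+R/k^2)$, it rejects with probability at least $0.98$.
\end{enumerate}
\end{lemma}

We use two published inequalities.

\begin{lemma}[Matrix Chernoff bound~\cite{Tro}]\label{lem:chernoff}
Let $Y_1,\dots,Y_k$ be independent $d\times d$ random matrices with $0\preceq Y_i\preceq RI$ and $\E Y_i=I$. Then $\frac1k\sum_iY_i\succeq\frac12I$ with probability at least $1-de^{-k/(8R)}$.
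\end{lemma}

\begin{lemma}[Poincar\'e inequality, {\cite[Section 7]{DDK}}, after~\cite{LPW}]\label{lem:poincare}
Let $x^v$ be $x$ with spin $v$ flipped, and let $\nabla_vg(x)=g(x)-g(x^v)$. If $q$ is at high temperature, with any field, then $\Var_q(g)\le O_\eta(1)\sum_v\E_q(\nabla_vg)^2$ for every function $g$.
\end{lemma}

\section{An Identity Test for All Temperatures}\label{sec:id}

This section proves the upper bound in the first part of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:id}
Let $\beta\ge1/n$ and $\Lambda=n^2\beta/\ve$. Identity testing can be solved in polynomial time with
\[
O\Big(\min\big\{\Lambda\sqrt{n\log n},\ \Lambda^{4/3}\log^{1/3}n\big\}+\frac{nh}{\ve}\Big)
\]
samples.
\end{theorem}

\noindent Smaller values of $\beta$ are covered by using $1/n$ as the bound. Section~\ref{sec:ridge} gives a test for abstract random vectors, and Section~\ref{sec:apply} applies it to Ising models.

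\subsection{A Regularized Mean Test}\label{sec:ridge}

Let $T$ be a random vector in the unit ball of $\mathbb R^d$, with mean $\Delta$ and second moment matrix $S$.

\begin{definition}\label{def:biased}
We call $T$ \emph{$(B,\ve)$-biased} if there is a vector $\vartheta$ with $\|\vartheta\|\le B$ and $D:=\ip\vartheta\Delta\ge\ve$, such that $\ip\vartheta T=f_1+f_2$ for some random variables with $\E|f_1|\le4D$ and $\E f_2^2\le4D$.
\end{definition}

In Algorithm~\ref{alg:ridge}, $c_0=1/2400$ and $C_1$ is a large absolute constant.

\begin{algorithm}[htb]
\caption{Test whether a bounded random vector has mean zero}\label{alg:ridge}
\begin{algorithmic}[1]
\State Set $\ell=C_1\log(2d)$, $\lambda=\ell/k$ and $d_*=\min\{d,1/\lambda\}$.
\State Draw $T_1,\dots,T_k$ and set $M=\frac1k\sum_iT_iT_i^\top+\lambda I$.
\State Draw two more batches of $k$ samples, with averages $\bar T$ and $\bar T'$.
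\State If $\max_i|T_i^\top M^{-1}\bar T|>2c_0$, reject.
\State If $Z:=\bar T^\top M^{-1}\bar T'>20\sqrt{d_*}/k$, reject. Otherwise accept.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:ridge}
For a large enough absolute constant $C$, suppose that
\[
k\ge C\Big(\frac{\sqrt d}{\ve}+\min\Big\{\frac{Bd^{1/4}\ell^{1/2}}{\ve},\ \Big(\frac B\ve\Big)^{4/3}\ell^{1/3}\Big\}\Big).
\]
With probability at least $0.95$, Algorithm~\ref{alg:ridge} accepts if $\Delta=0$ and rejects if $T$ is $(B,\ve)$-biased.
\end{lemma}

\begin{proof}
Since $k\ge C\sqrt d$, we have $\lambda\le1$ and $d_*\ge1$. Apply Lemma~\ref{lem:chernoff}, with $R=2/\lambda$, to the matrices $(S+\lambda I)^{-1/2}(T_iT_i^\top+\lambda I)(S+\lambda I)^{-1/2}$. It shows that $S\preceq2M$ with probability at least $1-de^{-\ell/16}\ge0.99$. Fix a first batch for which this holds, and define
\[
u=M^{-1}\Delta,\qquad g_i=\ip u{T_i},\qquad a=\Delta^\top M^{-1}\Delta=\frac1k\sum_ig_i^2+\lambda\|u\|^2.
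\]

\emph{The quadratic statistic.} The matrix $\tilde S=M^{-1/2}SM^{-1/2}$ has operator norm at most $2$ and trace at most $\min\{2d,1/\lambda\}$. Hence $\|\tilde S\|_F^2\le4d_*$. By~\eqref{eq:ip}, $\E Z=a$ and $\Var Z\le4d_*/k^2+4a/k$. By Chebyshev's inequality, with probability at least $0.99$, line 5 accepts if $\Delta=0$ and rejects if $a\ge2000\sqrt{d_*}/k$.

\emph{The maximum.} Put $\rho_i=\lambda T_i^\top M^{-1}T_i\in[0,1]$, and note that $\sum_i\rho_i\le\lambda kd=\ell d$. The variable $T_i^\top M^{-1}T$ has mean $g_i$, absolute value at most $\sqrt{\rho_i}/\lambda$, and second moment at most $2\rho_i/\lambda$. For $\rho_i>0$, Bernstein's inequality gives
\[
\Pr\big[|T_i^\top M^{-1}\bar T-g_i|>c_0\big]\le2\exp\Big(-\frac{c_0^2\ell}{6\sqrt{\rho_i}}\Big)\le2\rho_ie^{-c_0^2\ell/6}.
\]
The last step uses $e^{-A/\sqrt\rho}\le\rho e^{-A}$, valid for $A\ge2$ and $0<\rho\le1$. For large $C_1$, these probabilities sum to at most $0.01$. Outside that event, line 4 does not reject if $\Delta=0$, and it rejects if $\max_i|g_i|>3c_0$. This completes the case $\Delta=0$.

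\emph{One of the two statistics is large.} Let $T$ be biased, and let $\hat\E$ denote the average over the first batch. By Markov's inequality, with probability at least $0.98$ that batch also satisfies $\hat\E|f_1|\le400D$ and $\hat\E f_2^2\le400D$. Suppose that $\max_i|g_i|\le3c_0=1/800$. Since $\Delta=Mu$, Cauchy--Schwarz gives
\[
D=\vartheta^\top Mu=\hat\E[f_1g]+\hat\E[f_2g]+\lambda\ip\vartheta u\le\frac D2+\sqrt{(400D+\lambda B^2)\,a}.
\]
As $D\ge\ve$, it follows that $a\ge\ve^2/(1600\ve+4\lambda B^2)$. This is at least $2000\sqrt{d_*}/k$ provided that
\[
k\ge C'\sqrt{d_*}/\ve\qquad\text{and}\qquad k^2\ge C'\sqrt{d_*}\,\ell B^2/\ve^2
\]
for a large constant $C'$. Both conditions follow from the hypothesis, because $d_*=\min\{d,k/\ell\}$.
\end{proof}

\subsection{Application to Ising Models}\label{sec:apply}

Applying Lemma~\ref{lem:ridge} directly would cost $n^{3/2}h/\ve$ samples. To obtain $nh/\ve$, we handle large changes in the field by a separate test on the node marginals.

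\begin{proof}[Proof of Theorem~\ref{thm:id}]
Let $k$ be a large multiple of the stated bound. Write $p_v,q_v$ for the laws of spin $v$, and put $H_v=\|\sqrt{p_v}-\sqrt{q_v}\|$.

First compute the empirical laws $\hat p_v$ from $k$ samples, and reject if $\sum_v\|\sqrt{\hat p_v}-\sqrt{q_v}\|^2>100n/k$. We have
\[
\E\|\sqrt{\hat p_v}-\sqrt{p_v}\|^2\le\sum_{b=\pm1}\frac{\E(\hat p_v(b)-p_v(b))^2}{p_v(b)}=\frac1k .
\]
By Markov's inequality and the triangle inequality, with probability at least $0.99$ this step passes if $p=q$ and rejects if $\sum_vH_v^2>400n/k$.

Next run Algorithm~\ref{alg:ridge} on the vector
\[
T=\frac1{3n}\Big((X_uX_v-\mu^q_{uv})_{u<v},\ \sqrt n\,(X_v-\mu^q_v)_v\Big),\qquad X\sim p .
\]
It has norm at most $1$ and dimension at most $n^2$, and its mean is zero if $p=q$. We claim that $T$ is $(25n^2\beta,\ve/2)$-biased whenever $D_0:=\dskl(p,q)\ge\ve$ and $\sum_vH_v^2\le400n/k$. Since $n/\ve\le\Lambda$, the theorem then follows from Lemma~\ref{lem:ridge}.

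Let $\theta'=\theta^p-\theta^q$ and $W=\{v:|\theta'_v|>8n\beta\}$. In any of our models, the log-odds of spin $v$ lie within $2n\beta$ of $2\theta_v$. So for $v\in W$, the numbers $y=p_v(1)q_v(-1)$ and $z=p_v(-1)q_v(1)$ satisfy $|\log(y/z)|\ge12n\beta\ge12$. Therefore
\[
\E_p|X_v-\mu_v^q|=2(y+z)\le4(\sqrt y-\sqrt z)^2\le4H_v^2 .
\]
The last step holds because $|\sqrt y-\sqrt z|$ is the sine of the angle between the unit vectors $\sqrt{p_v}$ and $\sqrt{q_v}$. Consequently $f_W=\sum_{v\in W}\theta'_v(X_v-\mu_v^q)$ satisfies $\E_p|f_W|\le3200nh/k\le D_0/10$.

Now take
\[
\vartheta=3n\big((\theta'_{uv})_{u<v},\ (\theta'_v\one_{v\notin W}/\sqrt n)_v\big),\qquad\|\vartheta\|\le3n\sqrt{66n^2\beta^2}\le25n^2\beta .
\]
With $g=\log(p/q)$, we have $\ip\vartheta T=g+\dkl(q,p)-f_W$. The mean of this variable is $D\ge0.9D_0$. Split it into
\[
f_1=g\one_{|g|>1}+\dkl(q,p)-f_W,\qquad f_2=g\one_{|g|\le1}.
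\]
By~\eqref{eq:skl}, $\E|f_1|\le3.1D_0\le4D$ and $\E f_2^2\le2D_0\le4D$. This proves the claim.
\end{proof}

\section{An Optimal Test for High-Temperature Reference Models}\label{sec:ht}

\begin{theorem}\label{thm:ht}
Let $q$ be at high temperature with $|\theta_v^q|\le h$, and let $p$ be any Ising model. A polynomial-time algorithm distinguishes $p=q$ from $\dskl(p,q)\ge\ve$ with $O_{\eta,h}(n/\ve)$ samples.
\end{theorem}

The uniform distribution is the only product model without a field, and it satisfies the hypothesis. This gives the following corollary.

\begin{corollary}\label{cor:zero}
Independence of Ising models without an external field can be tested in polynomial time with $O(n/\ve)$ samples, for all $\beta$.
\end{corollary}

In this section, constants may depend on $\eta$ and $h$. Expectations and $L^r$ norms are under $q$ unless marked otherwise. Put $\bar x_v=x_v-\mu_v^q$ and
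\[
T(x)=\big((\bar x_u\bar x_v-\E[\bar X_u\bar X_v])_{u<v},\ (\bar x_v)_v\big).
\]

\begin{lemma}\label{lem:moments}
Every function $f=\ip\vartheta T$ satisfies $\|\vartheta\|\lesssim\|f\|_2\le\|f\|_4\lesssim\|\vartheta\|$.
\end{lemma}

\begin{proof}
Let $f_v=\vartheta_v+\sum_{u\ne v}\vartheta_{uv}\bar x_u$, so that $\nabla_vf=2x_vf_v$. Let $a_v^2=\vartheta_v^2+\sum_u\vartheta_{uv}^2$. Then $\sum_va_v^2$ is within a factor $2$ of $\|\vartheta\|^2$.

\emph{Upper bound.} Let $g$ have mean zero, and put $\Gamma=\sum_v(\nabla_vg)^2$. We have $|\nabla_v(g^2)|\le2|g||\nabla_vg|+(\nabla_vg)^2$. Applying Lemma~\ref{lem:poincare} to $g$ and to $g^2$ gives
\[
\|g\|_4^4\lesssim\|g\|_4^2\|\Gamma\|_2+\|\Gamma\|_2^2,\qquad\text{so}\qquad\|g\|_4^2\lesssim\|\Gamma\|_2 .
\]
For the linear function $g=f_v-\vartheta_v$, this yields $\|f_v\|_4\lesssim a_v$. For $g=f$, it then yields $\|f\|_4^2\lesssim\sum_v\|f_v\|_4^2\lesssim\|\vartheta\|^2$.

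\emph{Lower bound.} Let $e_v=x_v-\E[X_v\mid x_{-v}]$ and $G=\sum_ve_vf_v$. The function $G$ has mean zero. The local fields of $q$ are bounded, so each spin has conditional variance $\Omega(1)$, and
\begin{equation}\label{eq:fG}
\E[fG]=\sum_v\E\big[\Var(X_v\mid X_{-v})f_v^2\big]\gtrsim\sum_v\E f_v^2 .
\end{equation}
Also $|\nabla_ue_v|\le2A_{uv}$, where $A_{vv}=1$ and $A_{uv}=|\theta^q_{uv}|$. The symmetric matrix $A$ has bounded row sums, hence bounded operator norm.

Suppose first that $f$ is linear, so $f_v=\vartheta_v$. Lemma~\ref{lem:poincare} gives $\|\sum_v\vartheta_ve_v\|_2\lesssim\|\vartheta\|$. Then~\eqref{eq:fG} and Cauchy--Schwarz give $\|f\|_2\gtrsim\|\vartheta\|$.

For general $f$, the linear case shows that $\E f_v^2\gtrsim a_v^2$. Thus $\E[fG]\gtrsim\|\vartheta\|^2$. Moreover,
\[
\nabla_uG(x)=2x_u\sum_{v\ne u}\vartheta_{uv}e_v(x)+\sum_vf_v(x^u)\nabla_ue_v(x).
\]
By the linear case, the first term has $L^2$ norm $O(a_u)$. Since $|f_v(x^u)|\le|f_v(x)|+2a_v$, the second has $L^2$ norm $O(\sum_vA_{uv}a_v)$. Lemma~\ref{lem:poincare} gives $\|G\|_2\lesssim\|\vartheta\|$, and Cauchy--Schwarz finishes the proof.
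\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ht}]
Write $\log(p/q)-\E_q\log(p/q)=f=\ip\vartheta T$. Then $D:=\dskl(p,q)=\ip\vartheta{\E_pT}$.

If $\|\vartheta\|\le1$, Lemma~\ref{lem:moments} and the Paley--Zygmund inequality give $\E\phi(f)\gtrsim\|\vartheta\|^2$. Hence $\log\E e^f\ge\log(1+\E\phi(f)/3)\gtrsim\|\vartheta\|^2$. If $\|\vartheta\|>1$, apply this to $f/\|\vartheta\|$ and use the first inequality of~\eqref{eq:gibbs}. In both cases,
\[
D\ge\dkl(q,p)=\log\E e^f\gtrsim\min\{\|\vartheta\|^2,\|\vartheta\|\}.
\]
So $\|\vartheta\|^2\lesssim D+D^2$. When $D\ge\ve$, this gives $\|\E_pT\|^2\ge D^2/\|\vartheta\|^2\gtrsim\ve$.

If $p=q$, then $T$ has mean zero, and Lemma~\ref{lem:moments} gives $\|S\|_F\le n\|S\|_{\rm op}\lesssim n$. Finally, $\|T\|^2\lesssim n^2$ always. So the test of Lemma~\ref{lem:mean} succeeds with $k=O(n/\ve)$.
\end{proof}

\section{Independence Testing Under an External Field}\label{sec:ind}

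\begin{theorem}\label{thm:ind}
Let $p$ be an Ising model with arbitrary fields, $|\theta_{uv}|\le\beta$ and $\sum_{u<v}\theta_{uv}^2\le F^2$. Independence can be tested in polynomial time with
\[
\tilde O\Big(\frac{n(1+\beta)+\sqrt n\,F}{\ve}\Big)
\]
samples.
\end{theorem}

\noindent If there are at most $m$ edges, we may take $F=\beta\sqrt m$. This gives $\tilde O((n+n^{3/2}\beta)/\ve)$ in general, and $\tilde O(n(1+\beta)/\ve)$ when $m=O(n)$. At high temperature, $\beta=O(1)$ and $F^2=O(n)$, so the bound is $\tilde O(n/\ve)$.

\subsection{A Structural Lemma for Biased Product Measures}

Here it is convenient to use variables $y_v\in\{0,1\}$. The lemma says that interactions cannot be large if the divergence from some product measure is small. Its constant does not depend on the biases.

\begin{lemma}\label{lem:struct}
Let $q$ be a product distribution on $\{0,1\}^n$ with means $\gamma_v\in(0,1)$ and variances $\sigma_v^2$, and let $\bar y_v=y_v-\gamma_v$. Let $f=\sum_{u<v}J_{uv}\bar y_u\bar y_v+\sum_vc_v\bar y_v$ with $|J_{uv}|\le b$, and let $K=\log\E_qe^f$. Then
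\[
A^2:=\sum_{u<v}J_{uv}^2\sigma_u^2\sigma_v^2\ \lesssim\ (1+b)K+K^2 .
\]
\end{lemma}

\begin{proof}
It is enough to prove $K\ge A^2/96$ when $b\le1$ and $A\le1/2$. Indeed, the first inequality of~\eqref{eq:gibbs}, with $1/s=\max\{1,b,2A\}$, then gives $A^2\le96K\max\{1,b,2A\}$ in general.

Call $v$ \emph{heavy} if $\sum_uJ_{uv}^2\sigma_u^2>1$. The variances of the heavy nodes sum to at most $2A^2$. So pairs of heavy nodes contribute at most $2A^4\le A^2/2$ to $A^2$. Put each remaining node in a set $R$ independently with probability $1/2$. Every pair that is not a pair of heavy nodes has exactly one endpoint in $R$ with probability $1/2$. Thus we can fix a set $R$ of non-heavy nodes for which
\[
A_1^2:=\sum_{v\in R}\sigma_v^2\tau_v^2\ge\frac{A^2}4,\qquad\text{where}\quad\xi_v=\sum_{u\notin R}J_{uv}\bar y_u,\quad\tau_v^2=\E_q\xi_v^2\le1 .
\]
For $v\in R$, independence gives $\E_q\xi_v^4\le3\tau_v^4+\tau_v^2\le4\tau_v^2$. Let $\psi_v$ be $\xi_v\one_{|\xi_v|\le3}$ minus its mean. Then
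\[
|\psi_v|\le6,\qquad\E_q\psi_v^2\le\tau_v^2,\qquad\E_q[\xi_v\psi_v]\ge\tau_v^2-\tfrac49\tau_v^2\ge\tfrac12\tau_v^2 .
\]

Define a distribution $\nu$ as follows. Draw the coordinates outside $R$ from $q$. Given these, draw the coordinates $v\in R$ independently, with means $\gamma_v+\sigma_v^2\psi_v/6\in[0,1]$. Bounding each conditional KL divergence by the corresponding $\chi^2$ divergence gives $\dkl(\nu,q)\le A_1^2/36$. The distribution $\nu$ has the same means as $q$, so
\[
\E_\nu f=\frac16\sum_{v\in R}\sigma_v^2\E_q[\xi_v\psi_v]+\frac1{36}\sum_{\substack{v<w\\v,w\in R}}J_{vw}\sigma_v^2\sigma_w^2\E_q[\psi_v\psi_w]\ \ge\ \frac{A_1^2}{12}-\frac{AA_1^2}{36}.
\]
The last step uses $|\E_q[\psi_v\psi_w]|\le\tau_v\tau_w$ and Cauchy--Schwarz. By the second inequality of~\eqref{eq:gibbs},
\[
K\ge\Big(\frac1{12}-\frac1{72}-\frac1{36}\Big)A_1^2=\frac{A_1^2}{24}\ge\frac{A^2}{96}.\qedhere
\]
\end{proof}

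\subsection{The Test and Its Analysis}

Let $\ell=C_1\log k$, and choose $k$ so that
\begin{equation}\label{eq:k}
k\ge C_2\,\ell^2\,\frac{n(1+\beta)+\sqrt n\,F}{\ve}.
\end{equation}
Here $C_1$ is a large constant and $C_2$ is a much larger one. The test is Algorithm~\ref{alg:ind}.

\begin{algorithm}[htb]
\caption{Test whether an Ising model with an arbitrary field is a product}\label{alg:ind}
\begin{algorithmic}[1]
\State Draw $k$ samples. Let $y_v\in\{0,1\}$ indicate the less frequent value of spin $v$, and let $\hat\delta_v$ be the empirical mean of $y_v$.
\State Set $d_v=\hat\delta_v+\ell/k$ and $w_{uv}=d_ud_v+1/(nk)$.
\State Draw $4k$ new samples. Reject if any is outside $G=\{y:\sum_vy_v/(d_v+1/n)\le n\ell\}$.
\State Pair these samples. For each pair $(y,y')$, form $T=\big((y_u-y'_u)(y_v-y'_v)/\sqrt{w_{uv}}\big)_{u<v}$.
\State Run the test of Lemma~\ref{lem:mean} on these vectors, with $s=16n$ and $R=6nk\ell^2$.
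\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Let $\delta_v=p(y_v=1)$. Apply the Chernoff bound to both values of every spin. With probability at least $0.99$, all $v$ satisfy
\[
\delta_v\le\tfrac23,\qquad\tfrac12(\delta_v+\ell/k)\le d_v\le2(\delta_v+\ell/k).
\]
We condition on this event.

\emph{Product models are accepted.} Suppose $p\in\I$. The variables $y_v/(nd_v+1)$ are independent and lie in $[0,1]$, and their means sum to at most $2$. Hence $p(G^c)\lesssim e^{-\ell}$, and line 3 rejects with probability at most $0.01$. The coordinates of $T$ have mean zero, are uncorrelated, and have variance at most $4\delta_u\delta_v/w_{uv}\le16$. So $\|S\|_F\le16n$, and line 5 rejects with probability at most $0.02$.

\emph{Models that are not rejected have small covariances.} Suppose $\dskl(p,\I)\ge\ve$. If $p(G^c)\ge1/k$, line 3 rejects with probability at least $1-e^{-4}$. So assume $p(G^c)<1/k$. Given that line 3 passes, the samples are independent with law $\tilde p=p(\cdot\mid G)$.

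Since $k\ge n$ and $d_v\ge1/k$, we have $\frac nk(d_u+\frac1n)(d_v+\frac1n)\le3w_{uv}$. For $y,y'\in G$, this gives $\|T\|^2\le\frac{3k}{2n}(2n\ell)^2=R$. Also $\E T_{uv}=2\Cov_{\tilde p}(y_u,y_v)/\sqrt{w_{uv}}$. By Lemma~\ref{lem:mean}, line 5 rejects with probability at least $0.98$ unless
\[
\sum_{u<v}\frac{\Cov_{\tilde p}(y_u,y_v)^2}{w_{uv}}\lesssim\frac{\ell^2n}k .
\]
We assume this bound and derive a contradiction. Let $\pi=(1-k^{-2})\tilde p+k^{-2}p$. Its covariances differ from those of $\tilde p$ by at most $3k^{-2}$, and $w_{uv}\ge1/(nk)$. Therefore
\begin{equation}\label{eq:cov}
\sum_{u<v}\frac{\Cov_\pi(y_u,y_v)^2}{w_{uv}}\lesssim\frac{\ell^2n}k .
\end{equation}

\emph{Choosing a product distribution.} Let $q$ be the product of the marginals of $\pi$. The function $g=\log(p/q)$ is a quadratic polynomial in $y$, in which $y_uy_v$ has coefficient $J_{uv}=\pm4\theta_{uv}$. Since $\pi$ and $q$ have the same marginals,
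\[
D:=\E_\pi g-\E_qg=\sum_{u<v}J_{uv}\Cov_\pi(y_u,y_v).
\]
We bound both KL divergences in terms of $D$. First, $\pi\le p/p(G)$ gives $\E_\pi g=\dkl(\pi,q)-\dkl(\pi,p)\ge-2/k$. Hence
\[
K:=\dkl(q,p)\le D+2/k .
\]
Second, $\pi=\alpha p$ on $G$ for some $\alpha\ge1$, and $\pi\le p$ on $G^c$. So $p-\pi/\alpha$ is a nonnegative measure bounded by $p\one_{G^c}$. Using $\E_\pi g\le D$ and $g\le\log(1/q)$, we obtain
\[
\dkl(p,q)\le\max\{D,0\}+\E_p[\one_{G^c}\log(1/q)].
\]
For $b\in\{0,1\}$, let $t_{v,b}=p(G^c\cap\{y_v=b\})\le1/k$. Then $q(y_v=b)\ge k^{-2}t_{v,b}$. So the last expectation is at most $\sum_{v,b}t_{v,b}\log(k^2/t_{v,b})\le6n\log(k)/k$. Altogether,
\[
\ve\le\dskl(p,q)\le2\max\{D,0\}+O(n\ell/k).
\]
By~\eqref{eq:k}, it follows that $D\ge\ve/4$ and $K\le2D$.

\emph{The contradiction.} The means of $q$ are within $1/k$ of the $\delta_v$. So its variances satisfy $d_v\lesssim\sigma_v^2+\ell/k$, and therefore $w_{uv}\lesssim\sigma_u^2\sigma_v^2+\ell/k$. Apply Lemma~\ref{lem:struct} to $g-\E_qg$, and combine it with Cauchy--Schwarz and~\eqref{eq:cov}:
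\[
D^2\lesssim\frac{\ell^2n}k\sum_{u<v}J_{uv}^2w_{uv}\lesssim\frac{\ell^2n}k\Big((1+\beta)D+D^2+\frac{\ell F^2}k\Big).
\]
By~\eqref{eq:k} and $D\ge\ve/4$, the right-hand side is $O(D^2/C_2)$. This is impossible for large $C_2$.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

\subsection{Identity Testing}

The first two theorems match Theorem~\ref{thm:id} up to powers of $\log n$. In both, $C$ is a large absolute constant.

\begin{theorem}\label{thm:lb-id}
Let $\beta\ge C\log^4(n/\ve)/n$ and $\Lambda=n^2\beta/\ve$. Identity testing requires
\[
\Omega\big(\min\{\Lambda\sqrt n,\ \Lambda^{4/3}\}/\log^8n\big)
\]
samples, even when neither model has an external field.
\end{theorem}

\begin{theorem}\label{thm:lb-h}
Let $h\ge n\beta$ and $\beta\ge C\log(n(1+h)/\ve)/n$. Identity testing requires $\Omega(nh/\ve)$ samples.
\end{theorem}

\noindent When $h<n\beta$, we have $nh/\ve<\Lambda$, so Theorem~\ref{thm:lb-id} already covers the term $nh/\ve$.

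\subsection{Independence Testing}

It is shown in~\cite[Section 8]{DDK} that $\Omega(n/\ve)$ samples are needed to distinguish the uniform distribution from a model on a random perfect matching, with edge parameters $\Theta(\sqrt{\ve/n})$ and no field. These models are at high temperature and are $\Omega(\ve)$-far from $\I$. So Theorem~\ref{thm:ht} and Corollary~\ref{cor:zero} are tight, as is Theorem~\ref{thm:ind} at high temperature up to logarithms. The next two theorems show that fields make independence testing harder.

\begin{theorem}\label{thm:lb-dense}
Let $\beta\ge10n^{-1/4}$. With arbitrary fields, independence testing requires $\Omega(n^{3/2}\min\{\beta^2,1\}/\ve)$ samples.
\end{theorem}

\begin{theorem}\label{thm:lb-sparse}
Let $1\le\beta\le n/(240\ve)$. With arbitrary fields, independence testing requires $\Omega(n\beta/\ve)$ samples, even if the graph is a matching.
\end{theorem}

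\subsection{Lower Bound Proofs}

Each proof gives a null model $q$ and a random far model $p_\sigma$ such that $\dtv(q^{\otimes k},\E_\sigma p_\sigma^{\otimes k})<1/3$. No test with $k$ samples can then succeed with probability $2/3$. Nodes that a construction does not use are isolated, and we ignore them. For independent indices $\sigma$ and $\sigma'$, we use the standard bound
\begin{equation}\label{eq:second}
1+4\dtv(q^{\otimes k},\E_\sigma p_\sigma^{\otimes k})^2\le\E_{\sigma,\sigma'}\Big(\sum_x\frac{p_\sigma(x)p_{\sigma'}(x)}{q(x)}\Big)^k .
\end{equation}

We also need a way to show that a model concentrates on a set $\mathcal G$ of configurations. Suppose that every $x$ can be moved to a point of $\mathcal G$ by flipping some number $j$ of distinct spins, so that the exponent in~\eqref{eq:ising} increases by at least $\gamma j$. Suppose also that $ne^{-\gamma}\le1$. Summing over the preimages of each point of $\mathcal G$ gives
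\begin{equation}\label{eq:round}
p(\mathcal G^c)\le(1+e^{-\gamma})^n-1\le2ne^{-\gamma}.
\end{equation}

\subsubsection{Proof of Theorem~\ref{thm:lb-id}}

\paragraph{Parameters.}
Let $\ell=\log_2n$, and set
\[
t=\Big\lfloor\frac n{8\ell}\Big\rfloor,\qquad\gamma=\frac{\beta n}{10^4\ell^3},\qquad L_0=\frac{n^2\beta}{10^7\ell^6}.
\]
Let $N=2^r$ be the largest power of $4$ that is at most $\min\{n/(8\ell),(L_0/(16\ve))^{2/3}\}$. Thus $r\ge2$ is even and $r+1\le\ell$. Set
\[
s=\Big\lfloor\frac n{4N\ell}\Big\rfloor,\qquad L=\frac{L_0}{\sqrt N},\qquad\delta=\frac{8N\ve}L,\qquad\pi=\frac{2\delta}{N^2},\qquad k=\Big\lfloor\frac1{100\pi}\Big\rfloor .
\]
Then $sN\ge n/(8\ell)$, $L\ge4$ and $\delta\le1/2$. Moreover $k=\Theta(\sqrt NL_0/\ve)$, which is at least the claimed bound. Both $k$ and $1/\delta$ are at most $n^3\beta/\ve$. The assumption on $\beta$ gives $\gamma\ge\log(200n^4\beta/\ve)$. Hence
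\begin{equation}\label{eq:gamma}
2ne^{-\gamma}k\le0.01\qquad\text{and}\qquad\kappa:=\tfrac12\log\tfrac{1-\delta}\delta\le\gamma .
\end{equation}

\paragraph{An orthogonal system built from threshold functions.}
For $z\in\{\pm1\}^r$, let $|z|$ be the number of entries equal to $-1$, and let $\omega(z)=(-1)^{\binom{|z|}2}$. This is a bent function~\cite{Rot}: writing products of vectors coordinatewise,
\begin{equation}\label{eq:bent}
\frac1N\sum_w\omega(wa)\omega(wa')=\one_{a=a'},\qquad\Big|\sum_z\omega(z)\Big|=\sqrt N .
\end{equation}
To see this, note that $\binom{|z|}2$ is a quadratic form over $\mathbb F_2$. Its bilinear form is the all-ones matrix minus the identity, which is invertible for even $r$. So for $a\ne a'$, the summand in the first identity is a nontrivial character of $w$, up to sign. Summing the first identity over $a'$ gives the second.

The value $\omega(wa)$ depends only on the even integer $\ip wa\in[-r,r]$. Let $\mathcal J$ be the set of $r+1$ odd integers in $[-r+1,r+1]$. Writing this function of $\ip wa$ as a constant plus a sum of jumps, we get coefficients $\alpha_j\in[-1,1]$ such that
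\begin{equation}\label{eq:thresh}
\omega(wa)=\sum_{j\in\mathcal J}\alpha_j\sign(\ip wa+j)\qquad\text{for all }w,a .
\end{equation}
The index $j=r+1$ supplies the constant.

\paragraph{The reference model.}
The model $q$ has $2r+1$ clusters $O,A_1,\dots,A_r,B_1,\dots,B_r$. Each is a clique of $t$ nodes with edge parameter $\beta$. Every node of $O$ is joined to every node of $A_1$ with parameter $\kappa/t^2$.

For each $(w,j)\in\{\pm1\}^r\times\mathcal J$, there are $s$ \emph{left nodes} of type $(w,j)$. Each is joined to all nodes of $A_i$ with parameter $\gamma w_i/t$, for every $i$, and to all nodes of $O$ with parameter $\gamma j/t$. There are also $s$ \emph{right nodes} of each type, attached in the same way to the clusters $B_i$ and $O$. This uses fewer than $n$ nodes, and all parameters are at most $\beta$ in absolute value.

For $a,b\in\{\pm1\}^r$, define a configuration $x(a,b)$ as follows. The cluster $O$ has spin $+1$, the cluster $A_i$ has spin $a_i$, and the cluster $B_i$ has spin $b_i$. Left nodes of type $(w,j)$ have spin $\sign(\ip wa+j)$, and right nodes have spin $\sign(\ip wb+j)$. Let $\mathcal G$ be the set of all configurations $\pm x(a,b)$.

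On $x(a,b)$, the edges at left nodes contribute $\gamma s\sum_{w,j}|\ip wa+j|$ to the exponent. This does not depend on $a$, as one sees by substituting $wa$ for $w$. The same holds on the right. So under $q'=q(\cdot\mid\mathcal G)$, we have $a_1=-1$ with probability $\delta$, while the global sign and the other coordinates of $(a,b)$ are independent and uniform. In particular, each pair $\pm x(a,b)$ with $a_1=-1$ has total mass $\pi$.

\paragraph{The alternatives.}
Define the linear form
\[
\Phi_a(x)=\frac1{sN}\sum_{w,j}\ \sum_{v\text{ left of type }(w,j)}\omega(wa)\,\alpha_j\,x_v,
\]
and define $\Psi_b$ in the same way on the right nodes. By~\eqref{eq:bent} and~\eqref{eq:thresh}, at the configuration $x(a',b')$ we have $\Phi_a=\one_{a=a'}$ and $\Psi_b=\one_{b=b'}$.

Let $\sigma$ be a uniformly random map from $\{a:a_1=-1\}$ to $\{\pm1\}^r$. Define
\[
f_\sigma=-L\sum_{a:a_1=-1}\Phi_a\Psi_{\sigma(a)},\qquad p_\sigma\propto qe^{f_\sigma},\qquad S_\sigma=\{\pm x(a,\sigma(a)):a_1=-1\}.
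\]
Then $p_\sigma$ is an Ising model without a field. On $\mathcal G$ we have $f_\sigma=-L\one_{S_\sigma}$.

The new edges join left nodes to right nodes. An edge between types $(w,j)$ and $(w',j')$ has parameter at most
\[
\frac L{(sN)^2}\Big|\sum_{a:a_1=-1}\omega(wa)\,\omega(w'\sigma(a))\Big|
\]
in absolute value. The sum has $N/2$ independent terms, and by~\eqref{eq:bent} its mean is at most $\sqrt N/2$ in absolute value. Apply Hoeffding's inequality and a union bound over $(w,w')$. With probability at least $1-2N^2e^{-9r}\ge0.99$, all these sums are at most $4\sqrt{Nr}$ in absolute value. Call $\sigma$ \emph{good} in this case. For good $\sigma$, every new parameter is at most
\[
\frac{256L_0\ell^{5/2}}{n^2}\le\frac\gamma{2n}\le\beta
\]
in absolute value.

\paragraph{Concentration on $\mathcal G$.}
We verify the hypothesis of~\eqref{eq:round} for $q$, and for $p_\sigma$ with $\sigma$ good.

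First set each cluster to its majority spin. Flipping $j\le t/2$ minority spins gains $2\beta j(t-j)\ge\beta tj$ inside the cluster. Each of these flips loses at most $2(n\gamma\ell+\kappa)/t\le\beta t/2$ on edges that leave the cluster. The net gain is at least $\beta t/2\ge\gamma$ per flip.

Then align each left and right node with the field it receives from the clusters. That field is an odd multiple of $\gamma$, so each flip gains at least $2\gamma$. It loses at most $\gamma$ on the new edges. The resulting configuration is in $\mathcal G$. By~\eqref{eq:round} and~\eqref{eq:gamma}, both models give $\mathcal G^c$ probability at most $0.01/k$.

\paragraph{The alternatives are far.}
Put $\lambda=1-e^{-L}$ and $\zeta=q'(S_\sigma)=\delta/N\le1/8$. For every $\sigma$, the conditional law $p'_\sigma=p_\sigma(\cdot\mid\mathcal G)$ is
\[
p'_\sigma=q'\cdot\frac{1-\lambda\one_{S_\sigma}}{1-\lambda\zeta}.
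\]
For good $\sigma$, it follows that $p_\sigma\le2e^{-L}q$ on $S_\sigma$, and that $q(S_\sigma)\ge\zeta/2$. Every term of $\dskl=\sum_x(q-p_\sigma)\log(q/p_\sigma)$ is nonnegative. Keeping only the terms in $S_\sigma$ gives
\[
\dskl(p_\sigma,q)\ge\frac\zeta4\cdot\frac L2=\ve .
\]

\paragraph{The alternatives are hard to detect.}
For independent uniform maps $\sigma$ and $\sigma'$, let $Y$ be the number of arguments on which they agree. Then $Y$ is binomial with parameters $N/2$ and $1/N$, and
\[
\sum_{x\in\mathcal G}\frac{p'_\sigma(x)p'_{\sigma'}(x)}{q'(x)}=1+\frac{\lambda^2(\pi Y-\zeta^2)}{(1-\lambda\zeta)^2}\le1+2\pi Y .
\]
The expected $k$th power is at most $\E e^{2k\pi Y}\le\exp((e^{0.02}-1)/2)<1.011$. By~\eqref{eq:second}, the total variation distance between the conditioned processes is below $0.06$. Restricting to good $\sigma$ adds at most $0.01$. Removing the conditioning on $\mathcal G$ adds at most $0.02$. The total is below $1/3$.\qed

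\subsubsection{Proof of Theorem~\ref{thm:lb-h}}

Let $\delta=4\ve/(nh)$ and $\kappa=\frac12\log\frac{1-\delta}\delta$. Both models have parameter $\beta$ on every edge of the complete graph. The model $q$ has field $\kappa/n$ at every node, and $p$ has field $h$. Write $\pm\mathbf1$ for the two constant configurations.

Under $q$, rounding to the majority spin gains at least $\beta n-2\kappa/n\ge\beta n/2$ per flip. By~\eqref{eq:round}, the nonconstant configurations have mass at most $2ne^{-\beta n/2}\le\delta/2$. Given that the configuration is constant, it equals $-\mathbf1$ with probability $\delta$. So $q(-\mathbf1)\ge\delta/2$ and $q(\mathbf1)\ge1-2\delta$.

Under $p$, moving to $\mathbf1$ gains at least $2h$ per flip. So $p(\mathbf1)\ge1-2ne^{-2h}\ge1-\delta$ and $p(-\mathbf1)\le e^{-2nh}$.

The configuration $-\mathbf1$ alone contributes at least $(\delta/4)\,nh=\ve$ to $\dskl(p,q)$. On the other hand, $\dtv(p,q)\le2\delta$. Hence at least $1/(6\delta)=\Omega(nh/\ve)$ samples are needed.\qed

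\subsubsection{Proof of Theorem~\ref{thm:lb-dense}}

Let $N=\lfloor n/2\rfloor$, $b=\min\{\beta,1\}$ and $\delta=20\ve/(Nb)^2$. The assumption on $\beta$ gives $N\delta\le b^2/100$. We use $N$ spins $x_u\in\{\pm1\}$ and $N$ rare variables $y_w\in\{0,1\}$, and write $|y|=\sum_wy_w$.

Under $q\in\I$, the vector $x$ is uniform and each $y_w$ has odds $\delta$. For independent uniform vectors $\sigma_1,\dots,\sigma_N\in\{\pm1\}^N$, define
\[
p_\sigma(x,y)\ \propto\ 2^{-N}\prod_w\Big(\frac{\delta\,e^{b\ip{\sigma_w}x}}{\cosh^Nb}\Big)^{y_w}.
\]
In $\pm1$ variables, this is an Ising model with edge parameters $\pm b/2$. The unnormalized weight of the event $y=0$ is $1$, and that of $|y|=1$ is $N\delta$. The weight of $|y|\ge2$ has expectation $\sum_{j\ge2}\binom Nj\delta^j\le(N\delta)^2$ over $\sigma$. Call $\sigma$ good if this weight is at most $100(N\delta)^2$. This has probability at least $0.99$.

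\paragraph{The alternatives are far.}
Let $\mathsf H$ denote Shannon entropy under $p_\sigma$. Among product distributions, $\dkl(p_\sigma,\cdot)$ is minimized by the product of the marginals. Since $\sum_w\mathsf H(y_w)\ge\mathsf H(y)$, this gives
\[
\dskl(p_\sigma,\I)\ge\sum_u\mathsf H(x_u)-\mathsf H(x\mid y).
\]
For good $\sigma$, we have $|\E x_u|\le p_\sigma(y\ne0)\le2N\delta$. So $\mathsf H(x_u)\ge\log2-4(N\delta)^2$. Also $p_\sigma(|y|=1)\ge N\delta/2$. Given any $y$ with $|y|=1$, the spins $x_u$ are independent, and the entropy of each falls short of $\log 2$ by $b\tanh b-\log\cosh b\ge b^2/5$. Therefore
\[
\dskl(p_\sigma,\I)\ge N\Big(\frac{N\delta b^2}{10}-4(N\delta)^2\Big)\ge\frac{N^2\delta b^2}{20}=\ve .
\]

\paragraph{The alternatives are hard to detect.}
Take $k=\lfloor10^{-3}/(\sqrt N\delta)\rfloor$. For good $\sigma$, conditioning all samples on $|y|\le1$ changes the two processes by a total of at most $101k(N\delta)^2\le0.11$. After this conditioning, the $y$-parts have the same law under $q$ and under every $p_\sigma$.

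The probability that some $y_w$ equals $1$ in two different samples is at most $k^2N\delta^2\le10^{-6}$. If this does not happen, then averaging over uniform $\sigma$ makes the $x$-parts independent and uniform, exactly as under $q$. Restricting to good $\sigma$ adds at most $0.01$. The total variation distance is below $1/3$, and $k=\Omega(n^{3/2}b^2/\ve)$.\qed

\subsubsection{Proof of Theorem~\ref{thm:lb-sparse}}

Let $N=\lfloor n/2\rfloor$ and $\delta=\sqrt{5\ve/(N\beta)}$. The assumption on $\beta$ gives $\delta\le1/(4\beta)$. Let $\nu$ be the law on $\{0,1\}^2$ with both means equal to $\delta$ and with $\nu_{11}\nu_{00}=e^{-4\beta}\nu_{10}\nu_{01}$. It exists by continuity, and it is a two-node Ising model with edge parameter $-\beta$. It satisfies $\nu_{11}\le2e^{-4\beta}\delta^2$, so its correlation coefficient $\rho$ has $|\rho|\le2\delta$.

Let $q$ be the product of $2N$ Bernoulli variables with mean $\delta$, split into two sides of size $N$. For a uniformly random perfect matching $\sigma$ between the sides, let $p_\sigma$ place an independent copy of $\nu$ on each matched pair.

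\paragraph{The alternatives are far.}
Consider any product law on $\{0,1\}^2$. If one of its means is below $\delta/2$, then that coordinate alone shows that its $\dskl$ from $\nu$ is at least $(\delta/2)\log2\ge\delta^2\beta$. Otherwise it gives the point $(1,1)$ mass at least $\delta^2/4$. That point then contributes at least
\[
\delta^2\big(\tfrac14-2e^{-4\beta}\big)(4\beta-\log8)\ge\delta^2\beta/5 .
\]
The divergence is additive over the pairs, so $\dskl(p_\sigma,\I)\ge N\delta^2\beta/5=\ve$.

\paragraph{The alternatives are hard to detect.}
Let $\hat y_v$ be the variable $y_v$ standardized under $q$. Then $p_\sigma/q=\prod_{uv\in\sigma}(1+\rho\hat y_u\hat y_v)$. The union of two matchings $\sigma$ and $\sigma'$ consists of even cycles, where a shared edge counts as a cycle of length two. When the product of the two densities is expanded, only unions of whole cycles have nonzero expectation. Thus
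\[
\sum_y\frac{p_\sigma(y)p_{\sigma'}(y)}{q(y)}=\prod_{\text{cycles }Q}(1+\rho^{|Q|})\le\exp(\rho^2Y+N\rho^4/2),
\]
where $Y$ is the number of shared edges. The variable $Y$ is distributed as the number of fixed points of a random permutation. So $\E z^Y=\sum_{j\le N}(z-1)^j/j!\le e^{z-1}$ for $z\ge1$.

Take $k=\lfloor10^{-3}/(4\delta^2)\rfloor=\Omega(n\beta/\ve)$, rounding down to zero samples if necessary. Then $k\rho^2\le10^{-3}$ and $N\rho^2\le20$. The right-hand side of~\eqref{eq:second} is at most $\exp(e^{0.001}-1+0.01)<1.02$. So the total variation distance is below $1/3$.\qed

\appendix
\section{Mean Testing Without a Variance Bound}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Let $s'=s+R/k$ and $\sigma=\|S\|_F$. Split the samples into $T_1,\dots,T_k$ and $T'_1,\dots,T'_k$, and compute
\[
Z=\frac1{k^2}\sum_{i,j}\ip{T_i}{T'_j},\qquad Y=\frac1{k^2}\sum_{i,j}\ip{T_i}{T'_j}^2 .
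\]
The test rejects if $Z>10s'/k$ or $Y>100s'^2$. Note that $\E Y=\sigma^2$.

If $\Delta=0$ and $\sigma\le s$, each of these two events has probability at most $0.01$. For $Z$, this follows from~\eqref{eq:ip} and Chebyshev's inequality. For $Y$, it follows from Markov's inequality.

Now suppose $\|T\|^2\le R$. Then $T^\top ST\le R\sigma$ and $\E[T^\top ST]=\sigma^2$. Two terms of $Y$ are independent unless they share a sample, so
\[
\Var Y\le\frac{\E\ip T{T'}^4}{k^2}+\frac{2\,\E(T^\top ST)^2}k\le\frac{R^2\sigma^2}{k^2}+\frac{2R\sigma^3}k\le s'^2\sigma^2+2s'\sigma^3 .
\]
If $\sigma\ge1000s'$, Chebyshev's inequality gives $Y\ge\sigma^2/2>100s'^2$ with probability at least $0.99$. Otherwise~\eqref{eq:ip} gives $\Var Z\lesssim(s'/k)^2+(s'/k)\|\Delta\|^2$. If $\|\Delta\|^2\ge Cs'/k$ for a large constant $C$, then $Z\ge\|\Delta\|^2/2>10s'/k$ with probability at least $0.99$.
\end{proof}

\end{document}
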